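\documentclass[11pt,reqno]{amsart}
{\theoremstyle{plain}
 \newtheorem{theorem}{Theorem}
 \newtheorem{lemma}{Lemma}
}
{\theoremstyle{remark}
 \newtheorem*{remark}{Remark}
}

\begin{document}

\title[The constant factor by comparison with the primes]{On the constant factor for practical numbers and related sequences: a comparison with the primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Weingartner's series for the constant factor in the asymptotic count of practical numbers and related sequences, by comparing it term by term with a telescoping series over the primes. The same argument yields the squarefree and polynomial versions of the formula.
\end{abstract}

\maketitle

\section{Introduction}

Several sequences defined by conditions on divisors have counting functions asymptotic to a constant multiple of $x/\log x$ \cite{PTW,PDD}. Weingartner \cite{CFAE} expressed these constants, and their analogue for polynomials, as infinite series. The purpose of this note is to give a simpler proof of his formulas.

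The setting is that of \cite{PDD}. Throughout, $p$ denotes a prime, and $n_{<p}$ is the largest divisor of $n$ composed of primes less than $p$. Given a real-valued arithmetic function $\theta$, let $\mathcal{B}$ be the set of $n\ge1$ such that $p\le\theta(n_{<p})$ for every $p\mid n$, and let $B(x)$ be its counting function. Suppose that
\begin{equation}\label{theta}
\theta(1)\ge 2,\qquad n\le\theta(n)\le An(\log 2n)^a(\log\log 3n)^b\quad(n\ge2),
\end{equation}
where $A\ge1$ and either $a<1$, or $a=1$ and $b<-1$. By \cite[Theorem 1.2]{PDD}, there is a constant $c_\theta>0$ with
\begin{equation}\label{Basymp}
B(x)\sim\frac{c_\theta x}{\log x}\qquad(x\to\infty).
\end{equation}
As in \cite{CFAE}, this estimate is the definition of $c_\theta$, and the problem is to find its value. The answer is the main result of that paper.

\begin{theorem}[{\cite[Theorem 1]{CFAE}}]\label{thm1}
If $\theta$ satisfies \eqref{theta} and $\gamma$ denotes Euler's constant, then
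$$
c_\theta=\frac{1}{1-e^{-\gamma}}\sum_{n\in\mathcal{B}}\frac1n\Biggl(\sum_{p\le\theta(n)}\frac{\log p}{p-1}-\log n\Biggr)\prod_{p\le\theta(n)}\left(1-\frac1p\right).
$$
\end{theorem}

The proof in \cite{CFAE} differentiates the identity
\begin{equation}\label{identity}
\sum_{n\in\mathcal{B}}\frac1{n^s}\prod_{p\le\theta(n)}\left(1-\frac1{p^s}\right)=1\qquad(s>1).
\end{equation}
The differentiated series jumps at $s=1$, and the difficulty is to find the size of the jump. For this, the series is cut at $n=N$ and examined at $s=1+1/\log^2N$. The initial segment is shown to be close to its value at $s=1$. The tail is estimated with uniform asymptotic formulas for the partial Euler product and its logarithmic derivative. Partial summation then leads to an integral involving $\exp\int_0^u(1-e^{-t})\,dt/t$, which is evaluated exactly. The same route is followed in \cite[Section 4]{SSF}, and we know of no other proof.

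We keep Weingartner's identity \eqref{identity}, whose proof we include, and replace all of this analysis by a comparison. Sorting the integers by their least prime factor gives a companion of \eqref{identity} in which $n$ runs over the primes. That series telescopes, so the jump of its differentiated series can be read off from Mertens' theorems: it is $1-e^{-\gamma}$. Since $\mathcal{B}$ is $c_\theta$ times as dense as the primes, its jump should be $c_\theta$ times as large, and one check of uniform convergence confirms this. No truncation, partial summation, special function or integral is needed, and Euler products are evaluated asymptotically only at $s=1$.

Subtracting a known series with asymptotically proportional terms is the idea of Kummer's transformation \cite{Knopp}. The telescoping sum is classical in sieve theory, and its case $s=1$ is used for another purpose in \cite[Section 5]{SSF}.

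\subsection{Practical numbers and dense divisors}
For $\theta(n)=\sigma(n)+1$, the set $\mathcal{B}$ consists of the practical numbers \cite{Sier,Stew}, and Theorem \ref{thm1} is the basis of the evaluation $c_\theta=1.33607\ldots$ in \cite{CFP}. For $\theta(n)=tn$ with $t\ge2$, it consists of the integers whose consecutive divisors have ratios at most $t$ \cite{Ten86}. Numerical values in that case are tabulated in \cite{CFAE}.

\subsection{$\varphi$-practical numbers and squarefree analogues}
Suppose that $\max(2,n)\le\theta(n)\ll n$. Fix $m\ge1$ and let $P^+(m)$ be its largest prime factor, with $P^+(1)=1$. Consider the integers $n=mr$, where $r$ is squarefree and has all its prime factors above $P^+(m)$. Let $\mathcal{A}_m$ be the set of those for which $p\le\theta(n_{<p})$ for every $p\mid r$. Pomerance, Thompson and Weingartner \cite[Theorem 3.1]{PTW} showed that its counting function satisfies
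\begin{equation}\label{Aasymp}
A_m(x)=\frac{c_mx}{\log x}+O_m\left(\frac{x}{\log^2x}\right)
\end{equation}
for some $c_m\ge0$.

\begin{theorem}[{\cite[Theorem 2]{CFAE}}]\label{thm2}
For every $m\ge1$ we have
$$
c_m=\frac{6/\pi^2}{1-e^{-\gamma}}\sum_{n\in\mathcal{A}_m}\frac1n\Biggl(\sum_{P^+(m)<p\le\theta(n)}\frac{\log p}{p+1}-\log\frac nm\Biggr)\prod_{p\le\theta(n)}\left(1+\frac1p\right)^{-1}.
$$
\end{theorem}

The statement in \cite{CFAE} is the sum of these formulas over a set of values of $m$, called starters. With $\theta(n)=n+2$ and suitable starters, it gives the constant for the $\varphi$-practical numbers.

\subsection{Polynomials over finite fields}
Fix a prime power $q$ and an integer $m\ge1$. Call a monic polynomial over $\mathbb{F}_q$ \emph{dense} if the degrees of its divisors, in increasing order, differ by at most $m$ at each step. Let $f_q(n,m)$ be the proportion of monic polynomials of degree $n$ that are dense. By \cite[Corollary 1]{DPD}, there is a constant $c_q(m)>0$ with
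\begin{equation}\label{fasymp}
f_q(n,m)\sim\frac{m\,c_q(m)}{n}\qquad(n\to\infty).
\end{equation}

\begin{theorem}[{\cite[Theorem 3]{CFAE}}]\label{thm3}
If $I_k$ counts the monic irreducible polynomials of degree $k$ over $\mathbb{F}_q$, then
$$
c_q(m)=\frac{1/m}{1-e^{-\gamma}}\sum_{n\ge0}f_q(n,m)\Biggl(\sum_{k=1}^{n+m}\frac{kI_k}{q^k-1}-n\Biggr)\prod_{k=1}^{n+m}\left(1-\frac1{q^k}\right)^{I_k}.
$$
\end{theorem}

\section{Proof of Theorem \ref{thm1}}\label{sec1}

For $y\ge1$ and real $s\ge1$, put
$$
V(y,s)=\prod_{p\le y}\left(1-\frac1{p^s}\right),\qquad L(y,s)=\sum_{p\le y}\frac{\log p}{p^s-1}.
$$
All derivatives are with respect to $s$, so that $V'=VL$. Let $p_k$ be the $k$-th prime, and let $p_0=1$. We use the prime number theorem in the form $p_k\sim k\log k$, Mertens' estimates
\begin{equation}\label{mertens}
V(y,1)\sim\frac{e^{-\gamma}}{\log y},\qquad L(y,1)=\log y+O(1),
\end{equation}
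and the fact that $1/\zeta$ is analytic on $[1,2]$ with $(1/\zeta)'(1)=1$.

Write $c=c_\theta$, let $b_1<b_2<\cdots$ be the members of $\mathcal{B}$, and define
$$
u_k(s)=b_k^{-s}\,V(\theta(b_k),s),\qquad v_k(s)=p_k^{-s}\,V(p_{k-1},s).
$$
Theorem \ref{thm1} asserts that $\sum_k u_k'(1)=(1-e^{-\gamma})c$. Since $v_k(s)=V(p_{k-1},s)-V(p_k,s)$, we have
\begin{equation}\label{tele}
\sum_{k\le N}v_k(s)=1-V(p_N,s).
\end{equation}

\begin{lemma}\label{lem1}
For $s>1$ we have $\sum_k u_k'(s)=0$ and $\sum_k v_k'(s)=-(1/\zeta)'(s)$.
\end{lemma}

\begin{proof}
Every integer $M\ge1$ can be written as $nr$, where $n\in\mathcal{B}$ and all prime factors of $r$ exceed $\theta(n)$. Indeed, take $n=M_{<p}$ for the least $p\mid M$ with $p>\theta(M_{<p})$, or $n=M$ if there is no such $p$. Conversely, in any such product the primes of $r$ exceed those of $n$, so this rule recovers $n$. Hence
$$
\zeta(s)=\sum_{n\in\mathcal{B}}\frac1{n^s}\prod_{p>\theta(n)}\left(1-\frac1{p^s}\right)^{-1}=\zeta(s)\sum_k u_k(s).
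$$
Thus $\sum_k u_k=1$, while $\sum_k v_k=1-1/\zeta$ by \eqref{tele}. Both series may be differentiated termwise for $s>1$, because $u_k'\ll b_k^{-s}\log 2b_k$ and $v_k'\ll p_k^{-s}\log p_k$.
\end{proof}

\begin{lemma}\label{lem2}
The series $\sum_k\bigl(u_k'(s)-c^sv_k'(s)\bigr)$ converges uniformly for $1\le s\le2$.
\end{lemma}

The theorem follows at once. By Lemma \ref{lem1}, this series has the sum $c^s(1/\zeta)'(s)$ for $s>1$. By Lemma \ref{lem2}, its sum at $s=1$ is therefore $c$. On the other hand, \eqref{tele} and \eqref{mertens} give
$$
\sum_{k\le N}v_k'(1)=-V(p_N,1)L(p_N,1)\to-e^{-\gamma}\qquad(N\to\infty).
$$
Hence $\sum_k u_k'(1)=c-ce^{-\gamma}$, as required.

\begin{proof}[Proof of Lemma \ref{lem2}]
All estimates are uniform for $1\le s\le2$. We have
$$
\frac{u_k}{v_k}=\left(\frac{p_k}{b_k}\right)^{s}\frac{V(\theta(b_k),s)}{V(p_{k-1},s)},\qquad
\frac{u_k'}{u_k}-\frac{v_k'}{v_k}=\log\frac{p_k}{b_k}+L(\theta(b_k),s)-L(p_{k-1},s).
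$$
Taking $x=b_k$ in \eqref{Basymp} gives $cb_k\sim k\log k\sim p_k$. By \eqref{theta}, both $\theta(b_k)$ and $p_{k-1}$ lie in $[k,k\log^3k]$ when $k$ is large, so the primes outside this interval cancel. The effect of each remaining prime on $V$ and on $L$ is greatest at $s=1$, where \eqref{mertens} gives
$$
\frac{V(k\log^3k,1)}{V(k,1)}\to1,\qquad L(k\log^3k,1)-L(k,1)\ll\log\log k.
$$
Therefore, as $k\to\infty$,
\begin{equation}\label{compare}
\frac{u_k}{v_k}=c^s+o(1),\qquad \frac{u_k'}{u_k}=\frac{v_k'}{v_k}+O(\log\log k).
\end{equation}
Since $v_k'/v_k\le L(p_k,1)-\log p_k$, it also follows from \eqref{mertens} that
\begin{equation}\label{vbounds}
v_k'\le Kv_k,\qquad v_k(1)\ll\frac1{k\log^2 2k}\qquad(k\ge1),
\end{equation}
for some constant $K>0$.

Multiplying the two estimates in \eqref{compare}, we get
$$
u_k'-c^sv_k'=o(|v_k'|)+O(v_k\log\log k).
$$
By \eqref{vbounds}, $v_k(s)\le e^Kv_k(1)$, so the second error term has the summable majorant $O(\log\log k/(k\log^2k))$. For the first, \eqref{vbounds} and Lemma \ref{lem1} show that
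$$
\sum_k|v_k'(s)|\le\sum_k\bigl(2Kv_k(s)-v_k'(s)\bigr)\ll1\qquad(1<s\le2).
$$
The series thus satisfies Cauchy's criterion uniformly on $(1,2]$. As its terms are continuous, it does so on $[1,2]$.
\end{proof}

\begin{remark}
The formula holds whenever $\theta(n)\ge\max(2,n)$, $\log\theta(n)\sim\log n$, and \eqref{Basymp} is true with $c_\theta>0$. This includes the range of \cite[Theorem 4]{MND}. Indeed, $\theta(b_k)=k^{1+o(1)}$, so the first estimate in \eqref{compare} is unchanged. In the second, the error term becomes $D_k(s)+O(1)$, where $D_k(s)=L(\theta(b_k),s)-L(b_k,s)\ge0$. Multiplying by $u_k$ and summing, we find from Lemma \ref{lem1} that $\sum_k u_kD_k\ll1$ on $(1,2]$. Hence $\sum_k u_k(1)D_k(1)<\infty$. Since $u_k(s)D_k(s)\ll u_k(1)D_k(1)$, we again have a summable majorant.
\end{remark}

\section{Proof of Theorem \ref{thm2}}

The last paragraph of the proof of Lemma \ref{lem2} uses only \eqref{compare}, \eqref{vbounds} and the boundedness of $\sum_k v_k'$ on $(1,2]$. It is equally valid with any continuous function $\kappa(s)$ in place of $c^s$. In this section and the next we check these facts for new choices of $u_k$ and $v_k$. Implied constants may depend on $m$ and $q$.

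Let $W(y,s)=\prod_{p\le y}(1+p^{-s})^{-1}=V(y,s)/V(y,2s)$. Let $b_1<b_2<\cdots$ be the members of $\mathcal{A}_m$, and put
$$
u_k(s)=\left(\frac m{b_k}\right)^{s}\frac{W(\theta(b_k),s)}{W(P^+(m),s)},\qquad
v_k(s)=p_k^{-s}\,W(p_k,s)=W(p_{k-1},s)-W(p_k,s).
$$
With $\kappa(s)=(mc_m)^s/W(P^+(m),s)$, the claim is that
\begin{equation}\label{goal2}
\sum_k u_k'(1)=\kappa(1)\,\zeta(2)(1-e^{-\gamma}).
\end{equation}

Apply the rule in the proof of Lemma \ref{lem1} to the integers $mr$, with $r$ squarefree and composed of primes above $P^+(m)$, testing only the primes of $r$. This gives
$$
\frac1{m^s}\prod_{p>P^+(m)}\left(1+\frac1{p^s}\right)=\sum_k\frac1{b_k^s}\prod_{p>\theta(b_k)}\left(1+\frac1{p^s}\right)\qquad(s>1),
$$
that is, $\sum_k u_k=1$. Also $\sum_k v_k=1-\zeta(2s)/\zeta(s)$ for $s>1$, and both series may be differentiated termwise as before. In particular, $\sum_k v_k'$ is bounded on $(1,2]$ and tends to $-\zeta(2)$ as $s\to1^+$. At $s=1$, however, \eqref{mertens} gives
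$$
\sum_{k\le N}v_k'(1)=-W(p_N,1)\sum_{p\le p_N}\frac{\log p}{p+1}\to-\zeta(2)e^{-\gamma}.
$$

Suppose that $c_m>0$, so that $c_mb_k\sim p_k$ by \eqref{Aasymp}. For $s\ge1$ we have
$$
1-\frac1p\le\left(1+\frac1{p^s}\right)^{-1}\le1,\qquad 0\le\frac{\log p}{p^s+1}\le\frac{\log p}{p-1}.
$$
The proofs of \eqref{compare} and \eqref{vbounds} therefore apply, with $\kappa(s)$ in place of $c^s$. Hence $\sum_k(u_k'-\kappa v_k')$ converges uniformly on $[1,2]$, and letting $s\to1^+$ yields \eqref{goal2}.

If $c_m=0$, then $\sum_k1/b_k<\infty$ by \eqref{Aasymp}. Since $\theta(n)\ll n$, we have $-\log b_k\le u_k'/u_k\le O(1)$, and so $u_k'(s)\ll u_k(1)\log 2b_k\ll1/b_k$ on $[1,2]$. Thus $\sum_k u_k'$ is itself uniformly convergent, and both sides of \eqref{goal2} vanish.

\section{Proof of Theorem \ref{thm3}}

Write $z=e^{1-s}$ and $U(n,s)=\prod_{k=1}^n(1-(z/q)^k)^{I_k}$. We use the standard facts that $I_k\le q^k/k$ and $I_k\sim q^k/k$, the Euler product $\lim_{n\to\infty}U(n,s)=1-z$ for $s>1$ \cite[Chapter 2]{Rosen}, and Mertens' formula $U(n,1)\sim e^{-\gamma}/n$ \cite{RosenM}. Note that
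\begin{equation}\label{Ulog}
\frac{U'(n,s)}{U(n,s)}=\sum_{k=1}^n\frac{kI_k}{(q/z)^k-1},\qquad 0\le\frac{kI_k}{(q/z)^k-1}\le1+\frac1{q^k-1}.
\end{equation}
Put $v_0=0$ and
$$
u_n(s)=f_q(n,m)\,z^n\,U(n+m,s)\quad(n\ge0),\qquad v_n(s)=U(n-1,s)-U(n,s)\quad(n\ge1).
$$
With $\kappa=m\,c_q(m)$, the claim is that $\sum_n u_n'(1)=\kappa(1-e^{-\gamma})$.

Let $d_1\le d_2\le\cdots$ be the degrees of the irreducible factors of a monic polynomial, counted with multiplicity. The polynomial is dense if and only if $d_i\le m+d_1+\cdots+d_{i-1}$ for all $i$. Sufficiency follows by adjoining one factor at a time. Necessity holds because no divisor has degree greater than $d_1+\cdots+d_{i-1}$ and less than $d_i$. Stopping at the first violation, we write each monic polynomial uniquely as a dense one, of degree $n$ say, times one whose irreducible factors all have degree above $n+m$. As in Lemma \ref{lem1}, it follows that $\sum_n u_n=1$ for $s>1$. Telescoping gives $\sum_n v_n=z$.

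We have $v_n=U(n-1,s)\,h_n$, where $h_n=1-(1-w)^{I_n}$ and $w=(z/q)^n$. Since $I_nw\le1/n$,
$$
\left(1-\frac1n\right)I_nw\le I_nw(1-w)^{I_n-1}=-\frac{h_n'}{n}\le h_n\le I_nw.
$$
Hence $h_n\sim z^n/n$ and $-n\le h_n'/h_n\le1-n$, uniformly for $1\le s\le2$. Moreover, $U(n+m,s)/U(n-1,s)$ lies between $(1-1/n)^{m+1}$ and $1$. With \eqref{fasymp} and \eqref{Ulog}, we obtain
$$
\frac{u_n}{v_n}=\kappa+o(1),\qquad\frac{u_n'}{u_n}=\frac{v_n'}{v_n}+O(1),\qquad v_n'\le Kv_n,\qquad v_n(1)\ll\frac1{n^2},
$$
for some constant $K>0$. These estimates contain \eqref{compare} and \eqref{vbounds}.

Both $u_n'$ and $v_n'$ are $O((n+1)z^n)$, so termwise differentiation gives $\sum_n u_n'=0$ and $\sum_n v_n'=-z$ for $s>1$. Thus $\sum_n(u_n'-\kappa v_n')$ converges uniformly on $[1,2]$, and its sum at $s=1$ is $\kappa$. Finally, \eqref{Ulog} shows that $\sum_{n\le N}v_n'(1)=-U'(N,1)\to-e^{-\gamma}$, which completes the proof.

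\end{document}
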